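\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bpi}{\overline{\pi}}

\begin{document}

\title{Sequential detection of Markov targets:\\ Wald--Wolfowitz optimality up to the error probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential testing between two finite-state hidden Markov models is considered. The sequential probability ratio test (SPRT) is known to minimize the moments of the sample size to first order. Here each of its boundaries is corrected by an index that depends only on the current state predictors. If the resulting test has error probabilities $\alpha$ and $\beta$, its expected sample sizes under the null and the alternative exceed their minima by at most $C\alpha$ and $C\beta$, where $C$ depends only on the model. Under a mild restriction on the relative size of $\alpha$ and $\beta$, every $L^r$ norm of the sample size is minimized to within $o(1)$. The only assumptions are irreducible aperiodic chains, distinct stationary laws and finite divergences. An example shows that no test can improve the order of both remainders. In the radar surveillance problem, the SPRT is shown to waste a non-vanishing number of samples unless the target motion is memoryless.
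\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{radar} that integrates frames until it can decide whether a moving target is present performs a sequential test between two hidden Markov models (HMMs). Its cost is the average sample number (ASN) needed to reach given error probabilities. For independent and identically distributed (i.i.d.) data, Wald and Wolfowitz \cite{WW} proved that the SPRT minimizes the ASN under both hypotheses at once. Their argument does not apply to HMMs, because the value of further samples depends on what is currently known about the hidden state.

Most of the theory for dependent data is of first order: it shows that the \emph{ratio} between a moment of the stopping time and its minimum tends to one. Lai \cite{Lai} proved this for the SPRT under $r$-quick convergence of the normalized log-likelihood ratio, and $r$-complete convergence is now known to suffice \cite{Tar,Survey}. Grossi and Lops \cite{GL} obtained it for all moments in the problem of a Markov target in i.i.d.\ noise. They assume a stationary chain, an invertible transition matrix and exponential moments of the log-likelihood ratios. Fuh \cite{Fuh} had earlier established asymptotic optimality of the SPRT for HMMs, along with a Wald equation and corrected Brownian approximations to the ASN. More recent work covers the running time of the SPRT for finite-alphabet HMMs \cite{DK} and composite hypotheses on observed chains \cite{Sethi}.

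Two other lines of work are close to the present one. For i.i.d.\ data and finitely many hypotheses, Lorden \cite{Lor77} corrected the thresholds by his $L$-numbers and minimized all ASNs to within $o(1)$, assuming second moments. For dependent data, Novikov \cite{Nov} and Fau\ss{} and Zoubir \cite{FZ} characterized the tests that exactly minimize \emph{one} ASN. Their boundaries are state dependent and solve a Bellman equation that changes with the error probabilities and with the chosen ASN. These results do not say how close a single test can come to both minima.

This paper answers that question for HMMs. Its contributions are the following.
\begin{itemize}
\item[-] An \emph{index test} is defined whose two ASNs exceed their minima by at most $C\alpha$ and $C\beta$. The bound is non-asymptotic and needs no relation between $\alpha$ and $\beta$ (theorem \ref{th:main}).
\item[-] The same test minimizes every $L^r$ norm of the sample size to within $o(1)$ when $\beta\ln\alpha$ and $\alpha\ln\beta$ tend to zero. The main theorem of \cite{GL} is also recovered without stationarity, invertibility or exponential moments, and with noise that may itself be an HMM (theorem \ref{th:mom}).
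\item[-] The correction is necessary. In the radar model of \cite{GL}, the SPRT is optimal to within $o(1)$ only if the motion is memoryless (theorem \ref{th:gap}).
\item[-] The remainders are sharp. In general no test has excesses $o(\alpha)$ and $o(\beta)$ (theorem \ref{th:sharp}).
\end{itemize}

The index is of the type introduced by Gittins \cite{Git}, and it plays the role of Lorden's $L$-number. Its treatment in lemma \ref{lem:one} adapts ideas of Whittle \cite{Whi}, Weber \cite{Web}, and Bank and El Karoui \cite{BEK}. No renewal theorem or spectral theory is needed.

Section \ref{sec:form} states the problem and section \ref{sec:proc} defines the procedure. Section \ref{sec:an} contains the optimality results. Sections \ref{sec:radar} and \ref{sec:ex} treat the radar case and the sharpness example, and section \ref{sec:con} concludes. The longer proofs are in the Appendix.

\paragraph*{Notation} The letters $c$ and $C$ denote positive finite constants that depend only on the two models and may change from line to line; $C_r$ may also depend on $r$. The Kullback--Leibler divergence is $\operatorname{D}(\cdot\Vert\cdot)$, and $\E[X;F]=\E[X1_F]$. Probability vectors are rows, $e_x$ is the point mass at $x$, $\mathbf 1$ is the all-ones vector and $\circ$ is the entrywise product.

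\section{Problem formulation}\label{sec:form}
Under hypothesis $H_i$, $i=0,1$, the hidden chain $\{X_k\}_{k\ge1}$ has finite state space $\cS_i$, transition matrix $\bA_i$ and initial law $\pi_i$. Given the chain, the measurements $Z_k$ are independent, with densities $f_i(\cdot|X_k)$ with respect to a $\sigma$-finite measure $\nu$. The model of \cite{GL} is the case $|\cS_0|=1$. All densities are taken positive and finite, which loses no generality under condition \ref{c3} below.

Let $u=(p_0,p_1)$ be a pair of probability vectors on $\cS_0$ and $\cS_1$. The symbols $P_i^u$ and $\E_i^u$ refer to $H_i$ with initial law $p_i$. The superscript is dropped when $u=\pi:=(\pi_0,\pi_1)$. For a given $u$, let $\Lambda_k$ be the likelihood ratio of $H_1$ to $H_0$ based on $Z_1,\dots,Z_k$, and let $S_k=\ln\Lambda_k$. Let $U_k$ be the pair of conditional laws of $X_{k+1}$ given these data. Thus $\Lambda_0=1$ and $U_0=u$, and the forward recursion computes $(\Lambda_k,U_k)$.

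Let $\sF_k$ be generated by $Z_1,\dots,Z_k$ and, for randomized rules, by an independent auxiliary variable. Two standard facts about a stopping time $\sigma$ are used throughout. The first is the \emph{restart property}: on $\{\sigma<\infty\}$, the data after $\sigma$ have conditional law $P_i^{U_\sigma}$ given $\sF_\sigma$, with likelihood ratios $\Lambda_{\sigma+k}/\Lambda_\sigma$ and predictors $U_{\sigma+k}$. The second is
\begin{equation}\label{eq:lr}
P_0^u(F)=\E_1^u[\Lambda_\sigma^{-1};F],\qquad F\in\sF_\sigma,\quad F\subset\{\sigma<\infty\}.
\end{equation}

A test $(N,d)$ consists of a stopping time and an $\sF_N$-measurable decision, made on $\{N<\infty\}$. Its strength is the pair $\big(P_0(d=1),P_1(d=0)\big)$. Let $\sT(\alpha,\beta)$ be the class of all tests, randomized or not, for which these probabilities are at most $\alpha$ and $\beta$. The benchmarks are
\[
\cN_{i,r}(\alpha,\beta)=\inf_{(N,d)\in\sT(\alpha,\beta)}\|N\|_{i,r},\qquad \|N\|_{i,r}=(\E_i[N^r])^{1/r},\quad r\ge1,
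\]
and $\cN_i=\cN_{i,1}$ is the minimal ASN under $H_i$.

\section{Detection and estimation procedure}\label{sec:proc}
Define the indices
\begin{equation}\label{eq:G}
G_i(u)=\sup_T\frac{P^u_{1-i}(T=\infty)}{\E_i^u[T]},\qquad i=0,1,
\end{equation}
where $T\ge1$ ranges over the stopping times with $\E_i^u[T]<\infty$. Thus $G_i(u)$ is the largest fraction of the risk of wrongly accepting $H_i$ that further sampling can remove, per expected sample. It does not depend on the error probabilities. Clearly $G_i\le1$. Under the conditions of the next section, $G_i$ is Borel and $g:=\min_i\inf_uG_i(u)$ is positive.

Let $B_0,B_1$ be Borel functions with values in $[g,2]$, and let $0<\gamma_0\le g/2$ and $\gamma_1\ge2/g$. The tests studied here are
\begin{equation}\label{eq:test}
\tau=\inf\Big\{k\ge1:\ \Lambda_k\ge\gamma_1B_1(U_k)\ \text{ or }\ \Lambda_k\le\gamma_0/B_0(U_k)\Big\},
\end{equation}
with $\delta=1$ in the first case and $\delta=0$ in the second. Their strength is denoted by $(\alpha,\beta)$. The choice $B_i\equiv1$ is the SPRT. The choice $B_i=G_i$ is the \emph{index test} $(\tau^*,\delta^*)$. The departure from the index test is measured by
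\begin{equation}\label{eq:Delta}
\Delta_i=\frac{\sup(B_i/G_i)-\inf(B_i/G_i)}{\inf B_i}.
\end{equation}
The $B_i$ may also depend on the auxiliary variable, in which case the suprema and infima run over it too.

When $H_1$ is accepted, the trajectory can be estimated by the gated maximum-a-posteriori rule of \cite{GL}. That rule needs no change, since the stopping event is determined by the data and cancels from the posterior.

\section{Optimality analysis}\label{sec:an}
The following three conditions are assumed in the rest of the paper.
\begin{condition}\label{c1}
$\bA_0$ and $\bA_1$ are irreducible and aperiodic. Their stationary laws are denoted by $\bpi=(\bpi_0,\bpi_1)$.
\end{condition}
\begin{condition}\label{c2}
The process $\{Z_k\}$ has different laws under $P_0^{\bpi}$ and $P_1^{\bpi}$.
\end{condition}
\begin{condition}\label{c3}
$\operatorname{D}\big(f_i(\cdot|x)\Vert f_{1-i}(\cdot|y)\big)<\infty$ for $i=0,1$ and all $x\in\cS_i$, $y\in\cS_{1-i}$.
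\end{condition}
\begin{remark}
These conditions follow from the first three of the six conditions in \cite{GL}. The initial laws are arbitrary and the transition matrices may be singular. The two hypotheses may even have the same one-dimensional marginals.
\end{remark}

The first result collects the basic properties of the tests (see the Appendix for the proof).
\begin{proposition}\label{pr:basic}
The constant $g$ is positive. There are finite constants $\lambda_0<0<\lambda_1$ such that $S_k/k\to\lambda_i$ almost surely (a.s.) under $H_i$. Every test \eqref{eq:test} has finite moments of all orders under both hypotheses, and
\begin{equation}\label{eq:err}
\frac c{\gamma_1}\le\alpha\le\frac1{\gamma_1\inf B_1},\qquad c\gamma_0\le\beta\le\frac{\gamma_0}{\inf B_0}.
\end{equation}
\end{proposition}

The main result, also proved in the Appendix, is the following.
\begin{theorem}\label{th:main}
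Every test \eqref{eq:test} satisfies
\[
\E_0[\tau]\le\cN_0(\alpha,\beta)+\Delta_0+C\alpha,\qquad \E_1[\tau]\le\cN_1(\alpha,\beta)+\Delta_1+C\beta .
\]
In particular, the index test satisfies
\[
0\le\E_0[\tau^*]-\cN_0(\alpha,\beta)\le C\alpha,\qquad 0\le\E_1[\tau^*]-\cN_1(\alpha,\beta)\le C\beta .
\]
\end{theorem}
For the SPRT, $\Delta_i$ is the oscillation of $1/G_i$, so its excess is bounded. A Wald equation such as that of \cite{Fuh} already points to a bounded excess under stronger assumptions. The main novelty is the vanishing excess of the index test.

Any sufficiently small error probabilities can be met exactly.
\begin{corollary}\label{co:exact}
For all sufficiently small $\alpha',\beta'>0$, there is an index test with randomized thresholds that has strength $(\alpha',\beta')$ and satisfies $\E_0[\tau]\le\cN_0(\alpha',\beta')+C\alpha'$ and $\E_1[\tau]\le\cN_1(\alpha',\beta')+C\beta'$.
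\end{corollary}
\begin{IEEEproof}
Take $B_i=G_i\exp(\alpha'\beta'V_i)$, with $V_0,V_1$ independent and uniform on $[0,1]$. Then $\Delta_i\le C\alpha'\beta'$. The error probabilities are continuous in $(\ln\gamma_0,\ln\gamma_1)$, being averages of bounded measurable functions over a translated square. By \eqref{eq:err}, $\alpha\ge\alpha'$ when $\gamma_1=c/\alpha'$ and $\alpha\le\alpha'$ when $\gamma_1=1/(g\alpha')$. Likewise, $\beta\le\beta'$ when $\gamma_0=g\beta'$ and $\beta\ge\beta'$ when $\gamma_0=\beta'/c$. The Poincar\'e--Miranda theorem \cite{Kul} states that two continuous functions on a rectangle with such signs on opposite sides have a common zero. Hence some thresholds give $(\alpha,\beta)=(\alpha',\beta')$, and theorem \ref{th:main} applies.
\end{IEEEproof}

Higher moments are covered by the next theorem (proof in the Appendix).
\begin{theorem}\label{th:mom}
Let $r\ge1$ and consider a test \eqref{eq:test}.
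\begin{enumerate}
\item[(i)] Suppose that the test belongs to $\sT(\alpha',\beta')$, with $\ln\gamma_1\sim|\ln\alpha'|$ and $\ln\gamma_0\sim\ln\beta'$ as $\alpha'+\beta'\to0$. Then
\[
\|\tau\|_{0,r}\sim\cN_{0,r}(\alpha',\beta')\sim\frac{|\ln\beta'|}{|\lambda_0|},\qquad
\|\tau\|_{1,r}\sim\cN_{1,r}(\alpha',\beta')\sim\frac{|\ln\alpha'|}{\lambda_1}.
\]
\item[(ii)] If $\alpha+\beta\to0$ and $\beta|\ln\alpha|+\alpha|\ln\beta|\to0$, then
\[
\|\tau\|_{i,r}\le\cN_{i,r}(\alpha,\beta)+\Delta_i+o(1),\qquad i=0,1.
\]
In particular, $\|\tau^*\|_{i,r}-\cN_{i,r}(\alpha,\beta)\to0$.
\end{enumerate}
\end{theorem}
Part (i) with $B_i\equiv1$ and $|\cS_0|=1$ contains the main theorem of \cite{GL}. That theorem bounds the excess of the $r$th moment under $H_1$ by $o(|\ln\alpha|^r)$. Part (ii) gives $O(|\ln\alpha|^{r-1})$ for the SPRT and $o(|\ln\alpha|^{r-1})$ for the index test.

The indices seldom have a closed form, but they can be approximated by finite-horizon problems (proof in the Appendix).
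\begin{proposition}\label{pr:hor}
Let $G_i^{(n)}(u)=\sup_{T\ge1}P^u_{1-i}(T>n)/\E_i^u[\min(T,n+1)]$. Then $G_i\le G_i^{(n)}\le G_i+Ce^{-cn}$.
\end{proposition}
With $B_i=G_i^{(n)}$ and $n\ge C\ln(\gamma_1/\gamma_0)$, one has $\Delta_i\le C\alpha\beta$. The guarantees of the index test are therefore retained.

\section{Example of application: the radar case}\label{sec:radar}
In the surveillance model of \cite{GL}, $\cS_1$ is the set of resolution cells and $|\cS_0|=1$. A frame $Z=(Z(x))_{x\in\cS_1}$ has independent exponential components. Their mean is $1+\rho$ in the cell occupied by the target, where $\rho>0$, and $1$ elsewhere. The vector $L=\big(f_1(Z|x)/f_0(Z)\big)_{x\in\cS_1}$ has components
\[
L(x)=\frac{e^{\rho Z(x)/(1+\rho)}}{1+\rho}.
\]
Conditions \ref{c2} and \ref{c3} hold, so section \ref{sec:an} applies to every irreducible aperiodic motion. This includes motions with a singular transition matrix, as when the Doppler cell is redrawn uniformly in each frame.

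Under $H_0$, the components of $L$ are independent and have a positive density on $(1/(1+\rho),\infty)$. The model therefore also satisfies the following condition, which is used only in this section.
\begin{condition}\label{c4}
$|\cS_0|=1$, and under $H_0$ the vector $L$ has a Lebesgue density that is positive almost everywhere on an open cube $Q\subset(1/2,2)^{\cS_1}$ centred at $\mathbf 1$.
\end{condition}
\begin{theorem}\label{th:gap}
Assume condition \ref{c4}, and suppose that the rows of $\bA_1$ are not all equal. For every SPRT $(\tau,\delta)$ with $\gamma_1$ and $1/\gamma_0$ large enough, there is a non-randomized index test of the same strength such that
\[
\E_i[\tau^*]\le\E_i[\tau]-c,\qquad i=0,1.
\]
\end{theorem}
The proof is in the Appendix. If the rows are all equal, then $U_k=\bpi$ for $k\ge1$ and the SPRT is itself an index test. Under condition \ref{c4}, therefore, the SPRT is optimal to within $o(1)$ if and only if the motion is memoryless.

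\section{An exactly solvable example}\label{sec:ex}
Consider a walk $J_k$ on the integers, with $J_0=0$, driven by a mode in $\{1,2,3\}$ that starts at $1$. Put $(t_1,t_2,t_3)=(2,1,4)$ and $q=0.99$. In mode $j$, nothing changes with probability $1-1/t_j$. Otherwise the walk moves by one unit, upwards with probability $q$ under $H_1$ and $1-q$ under $H_0$. After a downward move, the new mode is uniform. After an upward move, it is $3$ if the old mode was $2$, and $1$ otherwise.

The measurement $Z_k$ consists of the new mode and a label in $\{1,\dots,6\}$ that encodes the increment. For each pair of old and new modes, one, two or three increments are possible. The labels are divided evenly among them, and the label is drawn uniformly from the appropriate group. Then $\Lambda_k=99^{J_k}$. Under either hypothesis, $\{Z_k\}$ is a Markov chain on $18$ symbols with a strictly positive transition matrix $\mathbf K$, started from a symbol $z_0$ of mode $1$.

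Such a chain is an HMM with positive emission probabilities. To see this, let $\mathbf M$ be the stochastic matrix that keeps a symbol with probability $1-\varepsilon$ and otherwise redraws it uniformly. For small $\varepsilon>0$, the matrix $\mathbf K'=\mathbf M^{-1}\mathbf K$ is positive and stochastic. Draw successively $s_0\sim\mathbf M(z_0,\cdot)$, $Z_k\sim\mathbf K'(s_{k-1},\cdot)$ and $s_k\sim\mathbf M(Z_k,\cdot)$. Then $\{Z_k\}$ has transition matrix $\mathbf M\mathbf K'=\mathbf K$, and $X_k=(s_{k-1},s_k)$ serves as the hidden chain. Conditions \ref{c1}--\ref{c3} hold.

\begin{theorem}\label{th:sharp}
For this model there are strengths $(\alpha_\ell,\beta_\ell)\to(0,0)$ with the following property. If $(N_\ell,d_\ell)\in\sT(\alpha_\ell,\beta_\ell)$ and $\E_0[N_\ell]-\cN_0(\alpha_\ell,\beta_\ell)\to0$, then
\[
\E_1[N_\ell]-\cN_1(\alpha_\ell,\beta_\ell)\ge\beta_\ell/4\qquad\text{for all large }\ell .
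\]
\end{theorem}
The proof is in the Appendix. Thus no test at all has the exact Wald--Wolfowitz property at these strengths, and the remainders in theorem \ref{th:main} cannot be replaced by $o(\alpha)$ and $o(\beta)$.

\section{Conclusions}\label{sec:con}
For ergodic finite-state HMMs, one test minimizes both ASNs up to terms proportional to the error probabilities, and in general this order cannot be improved. The test differs from the SPRT by two fixed functions of the state predictors. In the radar problem this correction yields a saving that persists as the error probabilities vanish. The constants have not been evaluated numerically, and periodic or reducible chains are not covered.

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Exchanging the hypotheses replaces $\Lambda_k$ by $1/\Lambda_k$ and $(\gamma_0,\gamma_1)$ by $(1/\gamma_1,1/\gamma_0)$. It preserves conditions \ref{c1}--\ref{c3} and the family \eqref{eq:test}. The results of section \ref{sec:an} are therefore proved under $H_1$ only.

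Define
\[
\xi(z)=\max_{x\in\cS_1,\,y\in\cS_0}\ln^+\frac{f_1(z|x)}{f_0(z|y)},
\]
so that $S_k-S_{k-1}\le\xi(Z_k)$. The function $\xi$ is integrable under every $f_1(\cdot|x')$. This follows from condition \ref{c3} and the inequality
\[
\ln^+\frac{f_1(z|x)}{f_0(z|y)}\le\frac{f_1(z|x)}{f_1(z|x')}+\ln^+\frac{f_1(z|x')}{f_0(z|y)} .
\]

\begin{lemma}\label{lem:tail}
There are $\kappa,y_0>0$ such that, for all $u$, all $k\ge0$ and all real $b$,
\begin{gather}
P_1^u(S_k\le b)\le Ce^{b/2-\kappa k},\label{eq:tail}\\
P_1^u(S_n<b\text{ and }S_{n+1}>b+y_0\text{ for some }n\ge0)\le1/4.\label{eq:over}
\end{gather}
In particular, $\sigma_b=\inf\{k\ge0:S_k\ge b\}$ satisfies $\E_1^u[\sigma_b^r]\le C_r(1+b^+)^r$.
\end{lemma}
\begin{IEEEproof}
The number $\E_1^u[\Lambda_k^{-1/2}]$ is the integral of the geometric mean of the two densities of $(Z_1,\dots,Z_k)$. Let $h_k\le1$ be its supremum over $u$. The restart property gives $h_{k+n}\le h_kh_n$. Since $p_i\le C\bpi_i$ entrywise, $h_k\le C\E_1^{\bpi}[\Lambda_k^{-1/2}]$.

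The two stationary laws of $\{Z_k\}$ are ergodic \cite[lemma 1]{Ler} and distinct, hence mutually singular. So $\Lambda_k^{-1/2}\to0$ a.s.\ under $P_1^{\bpi}$. This sequence is bounded in $L^2$, so $h_k\to0$. Submultiplicativity now gives $h_k\le Ce^{-\kappa k}$, and Markov's inequality gives \eqref{eq:tail}. The moment bound follows because $\{\sigma_b>k\}\subset\{S_k<b\}$.

By \eqref{eq:tail} and a restart at the first visit, the expected number of visits of $\{S_n\}$ to any interval of length one is at most $C$. Put $\phi(t)=\sum_x\int_{\{\xi>t\}}f_1(z|x)\,d\nu(z)$. Splitting according to the integer $j\ge0$ for which $S_n\in[b-j-1,b-j)$ bounds the probability in \eqref{eq:over} by $C\sum_{j\ge0}\phi(y_0+j)$. This tends to zero as $y_0\to\infty$, because $\xi$ is integrable.
\end{IEEEproof}

\begin{IEEEproof}[Proof of proposition \ref{pr:basic}]
The time $T=\sigma_{\ln2}$ has $\E_1^u[T]\le C$, and $P_0^u(T=\infty)\ge1/2$ by \eqref{eq:lr}. Hence $g>0$. The moments of $\tau$ are finite because $\tau\le\sigma_{\ln(2\gamma_1)}$.

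The upper bounds in \eqref{eq:err} follow from \eqref{eq:lr}, and they give $\alpha,\beta\le1/2$. Since $\Lambda_{\tau-1}<2\gamma_1$, \eqref{eq:over} shows that $P_1(\delta=1,\ \Lambda_\tau\le2\gamma_1e^{y_0})\ge1/4$. By \eqref{eq:lr}, $\alpha\ge e^{-y_0}/(8\gamma_1)$.

The strong law follows the method of \cite{Ler,GL}. Take as dominating measure the sum of all the emission laws. Then $\nu$ is finite and all densities are at most one. Let $q_{i,k}(p)$ be the likelihood of $Z_1,\dots,Z_k$ under $H_i$ with initial law $p$. If $\bA_i^n$ is strictly positive, the predictor at time $n$ has positive entries for every $p$. Hence $\ln q_{i,k}(p)-\ln\max_xq_{i,k}(e_x)$ is bounded in $k$ for each data sequence.

The process $\ln\max_xq_{i,k}(e_x)$ is nonpositive and subadditive. By Kingman's theorem \cite{Kin}, such a process over an ergodic shift, divided by $k$, converges a.s.\ to a constant $\chi_i\in[-\infty,0]$. This applies under $P_1^{\bpi}$, and hence under $P_1\ll P_1^{\bpi}$.

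Moreover, $\ln q_{0,k}(p)\ge\sum_{n\le k}\min_y\ln f_0(Z_n|y)$. The summands are integrable under $H_1$, by condition \ref{c3} and the bound $|f\ln f|\le1$ for $f\le1$. So $\chi_0>-\infty$, and $S_k/k\to\lambda_1:=\chi_1-\chi_0<\infty$. Finally, \eqref{eq:tail} with $b=\kappa k$ and the Borel--Cantelli lemma give $\lambda_1\ge\kappa$.
\end{IEEEproof}

The remaining proofs rest on a one-sided problem. For $a>0$, define
\[
W(a,u)=\inf_{T\ge0}\big\{\E_1^u[T]+aP_0^u(T<\infty)\big\}=\inf_{T\ge0}\E_1^u[T+a/\Lambda_T],
\]
where $T$ ranges over the stopping times with $\E_1^u[T]<\infty$. Define also
\[
Y_k=\frac{G_1(U_k)}{\Lambda_k},\qquad\mu_k=\min_{0\le j\le k}Y_j,\qquad T_a=\inf\{k\ge0:aY_k\le1\}.
\]
Since $g\le G_1\le1$, one has $\sigma_{\ln(ga)}\le T_a\le\sigma_{\ln a}$.

\begin{lemma}\label{lem:one}
The functions $G_1$ and $W$ are Borel, and $T_a$ attains $W(a,u)$. In particular, $W(a,u)=a$ if $aG_1(u)\le1$. For every stopping time $T$ with $\E_1^u[T]<\infty$,
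\begin{gather}
\E_1^u\Big[\sum_{k\ge T}\mu_k\,\Big|\,\sF_T\Big]\le\frac1{\Lambda_T},\quad\text{with equality if }T=T_a,\label{eq:rep}\\
\E_1^u[T+a/\Lambda_T]-W(a,u)\ge\E_1^u\Big[(aY_T-1)^++\sum_{k<T}(1-aY_k)^+\Big].\label{eq:loss}
\end{gather}
\end{lemma}
\begin{IEEEproof}
\emph{Measurability.} Let $T^\circ_n$, $n\ge2$, be the first time the likelihood ratio computed from $\bpi$ reaches $n$. Since $P_i^u\le CP_i^{\bpi}$, this time has a finite $H_1$-mean from every initial state, and $P_0^u(T_n^\circ<\infty)\le C/n$. Replacing $T$ by $\min(T,T_n^\circ)$ shows that $G_1$ and $W$ are unchanged if only rules with a finite $H_1$-mean from every state are allowed.

Such a rule enters the two definitions continuously, through the finite vector of its $H_1$-means and $H_0$-stopping probabilities from the various states. A countable family of rules whose vectors are dense therefore suffices. Hence $G_1$ and $W$ are Borel, and nearly optimal rules can be selected measurably in $(a,u)$.

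\emph{Optimality.} The following result is in \cite[ch.~4]{CRS}. If a nonnegative, integrable, adapted cost sequence tends to $+\infty$ a.s., then it is optimal to stop the first time that no continuation has a smaller conditional expected cost. Apply this to the cost $k+a/\Lambda_k$. Continuing from time $k$ with a rule $T\ge1$ lowers the conditional expected cost by
\[
(a/\Lambda_k)\,P_0^{U_k}(T=\infty)-\E_1^{U_k}[T].
\]
This is positive for some $T$ exactly when $aY_k>1$. So $T_a$ is optimal.

\emph{Representation.} The function $v(t)=tW(1/t,u)=\min_T\E_1^u[tT+1/\Lambda_T]$ is concave. At $t$ it has the supergradient $\E_1^u[T_{1/t}]=\sum_{k\ge0}P_1^u(\mu_k>t)$. One has $v(1)=1$ because $G_1\le1$. The choice $T=\sigma_{\ln(1/t)}$ shows that $v(0+)=0$. Since $\mu_k\le Y_0\le1$, integration over $(0,1)$ gives $\E_1^u[\sum_{k\ge0}\mu_k]=1$ for every $u$. A restart at $T$ turns this into
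\begin{equation}\label{eq:rep2}
\frac1{\Lambda_T}=\E_1^u\Big[\sum_{k\ge T}\ \min_{T\le j\le k}Y_j\,\Big|\,\sF_T\Big].
\end{equation}
The inner minimum is at least $\mu_k$, with equality when $T=T_a$. This proves \eqref{eq:rep}.

By \eqref{eq:rep2}, the cost of $T$ is the expectation of a series whose $k$th term is $1$ for $k<T$ and $a\min_{T\le j\le k}Y_j$ for $k\ge T$. For $T_a$, the $k$th term is $\min(1,a\mu_k)$. The difference between the two $k$th terms is always nonnegative. It is at least $1-aY_k$ for $k<T$, and at least $aY_T-1$ for $k=T$. This proves \eqref{eq:loss}.
\end{IEEEproof}

The next lemma is the key step. It shows that the initial laws affect $W$ by a bounded amount, however large $a$ is.
\begin{lemma}\label{lem:osc}
For all $a,a'>0$ and all $u,u'$,
\[
W(a,u)\le W(a',u')+C+C\ln^+(a/a').
\]
\end{lemma}
\begin{IEEEproof}
The function $W(\cdot,u)$ is nondecreasing and concave. At $a$ it has the supergradient $P_0^u(T_a<\infty)\le1/(ga)$. Hence
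\begin{equation}\label{eq:lip}
W(a,u)\le W(a',u)+g^{-1}\ln^+(a/a').
\end{equation}
The function $w(a)=\min_xW\big(a,(\bpi_0,e_x)\big)$ satisfies the same inequality. It is therefore enough to show that $|W(a,u)-w(a)|\le C$ for every $u=(p_0,p_1)$.

\emph{Upper bound.} Let $x$ attain $w(a)$. As in Lorden's construction for change detection \cite{Lor71}, start a one-sided test at every epoch. Specifically, let $T^{(k)}$ be the optimal rule for $W\big(2^ka,(\bpi_0,e_x)\big)$, applied to $Z_{k+1},Z_{k+2},\dots$, and let $T=\min_{k\ge0}(k+T^{(k)})$. Under $H_0$ with initial law $\bpi_0$, stationarity shows that $T<\infty$ with probability at most $\sum_k2^{-k}/(ga)=2/(ga)$.

Under $H_1$ with initial law $p_1$, let $\zeta=\min\{k\ge0:X_{k+1}=x\}$. Its mean is at most $C$. Given $\zeta=k$, the data after time $k$ follow $H_1$ with initial law $e_x$. By \eqref{eq:lip},
\[
\E_1^u[T]\le\E_1^u\big[\zeta+W\big(2^\zeta a,(\bpi_0,e_x)\big)\big]\le w(a)+C .
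\]
So $W\big(a,(\bpi_0,p_1)\big)\le w(a)+C$. Since $p_0\le C\bpi_0$, it follows that $W(a,u)\le W\big(Ca,(\bpi_0,p_1)\big)\le w(a)+C$.

\emph{Lower bound.} The cost of a fixed rule is affine in the $H_1$ initial law. Hence $W\big(a,(\bpi_0,p)\big)\ge w(a)$ for all $a$ and $p$. Choose $n$ such that every entry of $\bA_0^n$ is at least some $\eta\in(0,1]$. Write $U_n=(p_0',p_1')$ and $\omega=\eta\exp\big(-\sum_{k\le n}\xi(Z_k)\big)$. The forward recursion gives, for every $y\in\cS_0$,
\[
\frac{p_0'(y)}{\Lambda_n}\ge\eta\prod_{k\le n}\frac{\min_{y'}f_0(Z_k|y')}{\max_xf_1(Z_k|x)}\ge\omega\,\bpi_0(y).
\]
Let $T$ be any rule. For fixed $Z_1,\dots,Z_n$, the time $T'=(T-n)^+$ is a stopping time for the later data, and it is finite exactly when $T$ is. Therefore
\begin{align*}
\E_1^u[T]+aP_0^u(T<\infty)&\ge\E_1^u\Big[\E_1^{U_n}[T']+\frac a{\Lambda_n}P_0^{U_n}(T'<\infty)\Big]\\
&\ge\E_1^u\big[W\big(a\omega,(\bpi_0,p_1')\big)\big]\ge\E_1^u[w(a\omega)]\ge w(a)-g^{-1}\E_1^u[\ln(1/\omega)].
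\end{align*}
The last expectation is at most $C$, because $\xi$ is integrable.
\end{IEEEproof}

\begin{IEEEproof}[Proof of theorem \ref{th:main}]
Only competitors with $\E_1[N]<\infty$ need to be considered. For such a test and any $a>0$, define
\[
R(N,d)=\E_1\big[W(a/\Lambda_N,U_N);d=0\big],\qquad
\Gamma(N,d)=\E_1\Big[(aY_N-1)^+1_{\{d=1\}}+\sum_{k<N}(1-aY_k)^+\Big].
\]
Extend the test to a one-sided rule, by setting $T=N$ on $\{d=1\}$ and $T=\inf\{k\ge N:aY_k\le1\}$ on $\{d=0\}$. By the restart property and lemma \ref{lem:one}, the cost of $T$ is $\E_1[N]+aP_0(d=1)+R(N,d)$. Thus \eqref{eq:loss} gives
\begin{equation}\label{eq:master}
\E_1[N]+aP_0(d=1)+R(N,d)-W(a,\pi)\ge\Gamma(N,d)\ge0 .
\end{equation}
For an index test with $\gamma_1=a$, the extension is $T_a$ and the left side is zero.

Next, the terms $R$ of two tests are compared. Put $w_*=W(a/\gamma_0,\pi)\ge0$, and let $F\in\sF_N$ with $F\subset\{N<\infty\}$. Lemma \ref{lem:osc}, the inequality $\ln^+t\le t$ and \eqref{eq:lr} give
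\begin{equation}\label{eq:Rup}
\E_1[W(a/\Lambda_N,U_N);F]\le\E_1[w_*+C+C\gamma_0/\Lambda_N;F]=(w_*+C)P_1(F)+C\gamma_0P_0(F).
\end{equation}
On $\{\delta=0\}$ one has $\Lambda_\tau\le\gamma_0/g$, so the same lemma gives
\begin{equation}\label{eq:Rlow}
W(a/\Lambda_\tau,U_\tau)\ge w_*-C\qquad\text{on }\{\delta=0\}.
\end{equation}
For $(N,d)\in\sT(\alpha,\beta)$, these bounds give $R(N,d)\le(w_*+C)\beta+C\gamma_0$ and $R(\tau,\delta)\ge(w_*-C)\beta$. The unbounded term $w_*\beta$ cancels in the difference. By \eqref{eq:err},
\begin{equation}\label{eq:R}
R(N,d)-R(\tau,\delta)\le C\beta\qquad\text{for every }a>0 .
\end{equation}

Now choose $a=\gamma_1\sup(B_1/G_1)$ and $a'=\gamma_1\inf(B_1/G_1)$. By \eqref{eq:Delta} and \eqref{eq:err}, $(a-a')\alpha\le\Delta_1$. On $\{\delta=1\}$ one has $a'Y_\tau\le1$, so $W(a/\Lambda_\tau,U_\tau)\ge W(a'/\Lambda_\tau,U_\tau)=a'/\Lambda_\tau$. Hence
\begin{equation}\label{eq:top}
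\E_1[W(a/\Lambda_\tau,U_\tau);\delta=1]\ge a'\alpha .
\end{equation}
Since $\tau\le T_a$, a restart at $\tau$ gives
\[
W(a,\pi)=\E_1[\tau+W(a/\Lambda_\tau,U_\tau)]\ge\E_1[\tau]+a'\alpha+R(\tau,\delta).
\]
Together with \eqref{eq:master} and \eqref{eq:R}, this yields $\E_1[\tau]-\E_1[N]\le(a-a')\alpha+C\beta\le\Delta_1+C\beta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of theorem \ref{th:mom}]
Let $a\to\infty$ and put $m=(\ln a)/\lambda_1$. Since $\sigma_{\ln(ga)}\le T_a\le\sigma_{\ln a}$, the strong law gives $T_a/m\to1$ a.s. By lemma \ref{lem:tail}, the convergence also holds in $L^s(P_1)$ for every finite $s$.

For any $t>0$, one has $\Lambda_{T_t}\ge gt$. So $T_{et}$ occurs no later than the first time the likelihood ratio has grown by a further factor $e/g$. Hence
\begin{equation}\label{eq:inc}
\|T_{et}-T_t\|_{1,2}\le C .
\end{equation}
For each integer $j$, the number of $k$ with $e^{-j-1}<a\mu_k\le e^{-j}$ is $T_{ae^{j+1}}-T_{ae^j}$. Therefore $\Xi=\sum_{k\ge0}\min\{a\mu_k,1/(a\mu_k)\}$ satisfies $\|\Xi\|_{1,2}\le C\sum_je^{-|j|}\le C$.

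Define
\[
c_k=\frac{(k+1)^r-k^r}{rm^{r-1}},\qquad\Phi(n)=\sum_{k<n}c_k+\sum_{k\ge n}a\mu_k=\frac{n^r}{rm^{r-1}}+\sum_{k\ge n}a\mu_k .
\]
The sequence $c_k$ is nondecreasing, and $c_*=c_{T_a}$ tends to one in every $L^s$. For $k<T_a$, one has $a\mu_k>1$ and $c_k\le c_*$, so
\[
(c_k-a\mu_k)^+\le(c_*-1)^+\,c_*/(a\mu_k).
\]
For $k\ge T_a$, one has $a\mu_k\le1$ and $c_k\ge c_*$, so
\[
(a\mu_k-c_k)^+\le(1-c_*)^+\,a\mu_k .
\]
Consequently, on every path and for every $n$,
\[
\Phi(T_a)-\Phi(n)\le\Theta:=|c_*-1|(1+c_*)\,\Xi .
\]
The Cauchy--Schwarz inequality gives $\E_1[\Theta]\to0$.

For any test with $\E_1[N^r]<\infty$, it follows that
\[
\E_1[\Phi(T_a)]\le\E_1[\Phi(N);d=1]+\E_1[\Phi(T_a);d=0]+\E_1[\Theta].
\]
Put $\alpha_a=P_0(T_a<\infty)$. By \eqref{eq:rep},
\[
\E_1[\Phi(T_a)]=\frac{\E_1[T_a^r]}{rm^{r-1}}+a\alpha_a,\qquad\E_1[\Phi(N);d=1]\le\frac{\E_1[N^r]}{rm^{r-1}}+aP_0(d=1).
\]
By \eqref{eq:tail}, $P_1(T_a>k)\le Ce^{-\kappa k/2}$ for $k\ge(\ln a)/\kappa$. Hence $\E_1[T_a^r;d=0]\le C_rm^rP_1(d=0)+o(1)$. Also $\sum_{k\ge T_a}a\mu_k\le\Xi$. Altogether,
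\begin{equation}\label{eq:key}
\frac{\E_1[T_a^r]-\E_1[N^r]}{rm^{r-1}}\le a\big(P_0(d=1)-\alpha_a\big)+C_rmP_1(d=0)+CP_1(d=0)^{1/2}+o(1),
\end{equation}
where the $o(1)$ term does not depend on the test.

\emph{Part (i).} With $a=1/\alpha'$, the right side of \eqref{eq:key} is at most $o(m)$, uniformly over $\sT(\alpha',\beta')$. So $\cN_{1,r}(\alpha',\beta')\ge(1-o(1))|\ln\alpha'|/\lambda_1$. Conversely, $\tau\le T_{2\gamma_1/g}$ gives $\|\tau\|_{1,r}\le(1+o(1))(\ln\gamma_1)/\lambda_1$.

\emph{Part (ii).} Take $a$ and $a'$ as in the proof of theorem \ref{th:main}. By \eqref{eq:err}, $\ln a=|\ln\alpha|+O(1)$, so $m\beta\to0$. On $\sT(\alpha,\beta)$, the right side of \eqref{eq:key} is then at most $a\alpha-a\alpha_a+o(1)$.

Always $\tau\le T_a$, and $\tau\ge T_{a'}$ on $\{\delta=1\}$. Since $a/a'\le2/g^2$, the difference $T_a-T_{a'}$ is bounded in $L^2$ by \eqref{eq:inc}, and $(T_{a'}/m)^{r-1}\to1$ in $L^2$. By convexity,
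\[
\frac{\E_1[T_a^r]-\E_1[\tau^r]}{rm^{r-1}}\ge\E_1\big[(T_{a'}/m)^{r-1}(T_a-\tau);\delta=1\big]=\E_1[T_a-\tau;\delta=1]+o(1).
\]
A restart at $\tau$ and \eqref{eq:top} give
\[
\E_1[T_a-\tau;\delta=1]+a\alpha_a\ge\E_1[T_a-\tau+a/\Lambda_{T_a};\delta=1]=\E_1[W(a/\Lambda_\tau,U_\tau);\delta=1]\ge a'\alpha .
\]
Subtracting from \eqref{eq:key} yields
\[
\|\tau\|_{1,r}^r-\cN_{1,r}(\alpha,\beta)^r\le rm^{r-1}\big((a-a')\alpha+o(1)\big)\le rm^{r-1}\big(\Delta_1+o(1)\big).
\]
By part (i), $\cN_{1,r}(\alpha,\beta)\sim m$. The inequality $x^r-y^r\ge ry^{r-1}(x-y)$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of proposition \ref{pr:hor}]
The first inequality is immediate from \eqref{eq:G}. For the second, take any $T\ge1$. Let $T'=T$ if $T\le n$, and otherwise let $T'$ be the first $k>n$ with $S_k\ge\kappa n$. By \eqref{eq:lr} and \eqref{eq:tail},
\[
P_0^u(T'=\infty)\ge P_0^u(T>n)-e^{-\kappa n},\qquad
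\E_1^u[T']-\E_1^u[\min(T,n+1)]\le\sum_{k>n}P_1^u(S_k<\kappa n)\le Ce^{-\kappa n/2}.
\]
Since $P_0^u(T'=\infty)\le G_1(u)\E_1^u[T']$, it follows that
\[
P_0^u(T>n)\le G_1(u)\E_1^u[\min(T,n+1)]+Ce^{-\kappa n/2}.
\]
Now divide by $\E_1^u[\min(T,n+1)]\ge1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of theorem \ref{th:gap}]
Identify $u$ with the probability vector $p$ on $\cS_1$, and $\bpi$ with $\bpi_1$. A measurement with vector $L$ multiplies the likelihood ratio by $p\cdot L$ and changes $p$ into $(p\circ L)\bA_1/(p\cdot L)$. The argument is given under $H_1$, and the changes for $H_0$ are listed at the end.

\emph{Step 1: reduction.} Given the past, $\Lambda_k/G_1(U_k)$ and $\Lambda_kG_0(U_k)$ are positive functions of the $k$th vector $L$, homogeneous of degree one. Their level sets meet each ray once, so they are Lebesgue null. Hence ties with a threshold have probability zero, and the strength of the index test is continuous in its thresholds. The proof of corollary \ref{co:exact} then gives a non-randomized index test with the strength $(\alpha,\beta)$ of the SPRT.

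Let $a$ be the upper threshold of this index test. Apply \eqref{eq:master} to both tests, and \eqref{eq:R} with the SPRT as the competitor. This gives
\[
\E_1[\tau]-\E_1[\tau^*]\ge\Gamma(\tau,\delta)-C\beta .
\]
It remains to show that $\Gamma(\tau,\delta)\ge c$ for every $a>0$.

\emph{Step 2: the index is not locally constant.} Since $P_0$ does not depend on $p$, the function $1/G_1$ is an infimum of linear functions. It is thus concave and bounded, so $G_1$ is continuous at every positive $p$. Let $\mathcal A$ be the affine hull of the rows of $\bA_1$. It has positive dimension, and it contains $\bpi$ and every $U_k$ with $k\ge1$.

Suppose that $G_1\equiv1/s$ on a relatively open set $O\subset\mathcal A$ of positive vectors that contains $\bpi$. Put $K(T,p)=\E_1^p[T]+sP_0(T<\infty)$. For $p\in O$ and every $T$, one has $K(T,p)\ge W(s,p)=s$.

Let $T^\dagger=\inf\{k\ge1:sY_k\le1\}$, with $Y_k$ computed from $\bpi$. By a restart at time $1$, it minimizes $K(\cdot,\bpi)$ among the rules $T\ge1$. Rules approaching the supremum in \eqref{eq:G} at $\bpi$ have bounded means, so their costs tend to $s$. Hence $K(T^\dagger,\bpi)=s$.

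The function $K(T^\dagger,\cdot)$ is affine, and it is finite because $\bpi$ is positive. It attains its minimum over $O$ at the interior point $\bpi$, so it equals $s$ on $O$. Thus $T^\dagger$ is optimal for every $p\in O$. By \eqref{eq:loss}, $sY_{T^\dagger}\le1$ a.s.\ also when $Y_k$ is computed from $p$.

Take $p\in O\setminus\{\bpi\}$ with $p\bA_1\in O$. The open set $\{L:p\cdot L<1<\bpi\cdot L\}$ has $\mathbf 1$ in its closure. For $L$ in this set and close to $\mathbf 1$, the predictors obtained from $p$ and from $\bpi$ both lie in $O$. Then $T^\dagger=1$, whereas the value of $sY_1$ computed from $p$ is $1/(p\cdot L)>1$. By condition \ref{c4} this event has positive probability, which is a contradiction.

The affine map $l\mapsto(\bpi\circ l)\bA_1$ sends $\{l:\bpi\cdot l=1\}$ onto $\mathcal A$, so it is open. It sends $\mathbf 1$ to $\bpi$. Hence there are $l^+,l^-\in Q$ with $\bpi\cdot l^\pm=1$ whose images $p^\pm$ satisfy $G_1(p^+)>G_1(p^-)$. The vectors $p^\pm$ are positive. Fix $\varepsilon\in(0,1/2)$ so small that $e^{2\varepsilon}l^+\in Q$ and
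\[
y^+:=e^{-2\varepsilon}\inf_{|p-p^+|\le\varepsilon}G_1(p)\ >\ y^-:=e^{2\varepsilon}\sup_{|p-p^-|\le\varepsilon}G_1(p).
\]

\emph{Step 3: both values occur near the boundary.} Let $b=\ln\gamma_1>y_0+2$, where $\gamma_1$ is the threshold of the SPRT. The claim is that each of the events
\begin{align*}
F^+&=\{\delta=1,\ S_\tau\le b+2\varepsilon,\ |U_\tau-p^+|\le\varepsilon\},\\
F^-&=\{S_k\ge b-2\varepsilon\text{ and }|U_k-p^-|\le\varepsilon\text{ for some }k<\tau\}
\end{align*}
has $P_1$-probability at least $c$.

Let $\sigma=\sigma_{b-y_0-1}$. By \eqref{eq:over} and $\beta\le1/2$, with probability at least $1/4$ one has $\sigma<\tau$ and $S_\sigma\in[b-y_0-1,b-1]$. From such a state, consider the following nominal input. It consists of $n$ vectors $e^t\mathbf 1$, with $t=(b-\varepsilon-S_\sigma)/n$, followed by one vector equal to $e^{2\varepsilon}l^+$ or to $l^-$. The first $n$ vectors raise $S$ monotonically to $b-\varepsilon$ and move the predictor to $U_\sigma\bA_1^n$.

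Since $p\bA_1^n\to\bpi$ uniformly in $p$, the integer $n$ can be fixed, independently of the thresholds and of the state, so that two things hold. All the nominal vectors lie in a fixed compact subset of $Q$. The last vector brings $S$ and $U$ within $\varepsilon/4$ of $b\pm\varepsilon$ and $p^\pm$.

By uniform continuity, inputs in balls of a small fixed radius around the nominal vectors change $S$ and $U$ by less than $\varepsilon/4$ along the whole path. Such inputs produce $F^+$ or $F^-$, respectively. The radius can be chosen so that the balls lie in $Q$. The $P_0$-probability of a ball is positive and continuous in its centre, so it is bounded below. Its conditional $P_1$-probability is at least half as large, because $p\cdot L\ge1/2$ on $Q$. This proves the claim.

On $F^+$ one has $\gamma_1Y_\tau\ge y^+$. On $F^-$ one has $\gamma_1Y_k\le y^-$ for some $k<\tau$. With $\theta=a/\gamma_1$, it follows that
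\[
\Gamma(\tau,\delta)\ge c\big[(\theta y^+-1)^++(1-\theta y^-)^+\big]\ge c\,(1-y^-/y^+),
\]
whatever the value of $\theta$.

\emph{Under $H_0$.} The function $G_0$ is a supremum of linear functions, so it is convex and again continuous at positive vectors. In step 2, use $Y_k=G_0(U_k)\Lambda_k$, the affine cost $\E_0[T]+sP_1^p(T<\infty)$ and the set $\{L:\bpi\cdot L<1<p\cdot L\}$. In the rest of the proof, replace $S$, $\gamma_1$, $e^t\mathbf 1$ and $e^{2\varepsilon}l^+$ by $-S$, $1/\gamma_0$, $e^{-t}\mathbf 1$ and $e^{-2\varepsilon}l^+$, and exchange the two decisions.
\end{IEEEproof}

\begin{IEEEproof}[Proof of theorem \ref{th:sharp}]
\emph{Step 1: the index test.} The conditional laws of the future data depend only on the current mode $j$. The same is then true of the indices, written $G_i(j)$. Let $\sigma$ be the time of the first move of the walk. The event $\{T\ge k,\sigma\ge k\}$ has the same probability under both hypotheses. Hence
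\[
P_{1-i}(T=\infty)\le P_{1-i}(T\ge\sigma)=t_j^{-1}\sum_{k\ge1}P_i(T\ge k,\sigma\ge k)\le\E_i[T]/t_j .
\]
Now let $T$ be the first time the walk is one unit from its start in the direction favoured by $H_i$. Then $P_{1-i}(T=\infty)=98/99$. Under $H_i$, the number of moves up to $T$ has mean $1/(2q-1)$, so $\E_i[T]\le t_j+4\big(1/(2q-1)-1\big)\le t_j+0.09$. Therefore
\[
0.9/t_j\le G_i(j)\le1/t_j .
\]

For large $\ell$, take $\gamma_1=99^\ell$ and $\gamma_0=\frac34\,99^{-\ell}$. The index test accepts $H_1$ at level $\ell$. It accepts $H_0$ at level $-\ell-1$, and also at level $-\ell$ unless the mode is $2$. Let $(\alpha,\beta)=(\alpha_\ell,\beta_\ell)$ be its strength. The bounds on $G_0$ also give
\begin{equation}\label{eq:sep}
\Lambda_kG_0(U_k)/\gamma_0\notin(2/3,\,6/5)\qquad\text{for all }k .
\end{equation}

\emph{Step 2: a test that is better under $H_1$.} Let $\tau'$ be the same test, except that at level $-\ell$ it continues in mode $1$ instead of mode $2$. The directions of the moves and the modes drawn after downward moves are all independent. Before stopping, level $-\ell$ is entered only by downward moves. Couple the two tests by interchanging the values $1$ and $2$ of the mode drawn at each such entry. The tests then see the same moves and reach the same decision, so they have the same strength.

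Their modes differ only after a continuation at level $-\ell$. They are $2$ and $1$ until the next move. If that move is upward, they are $3$ and $1$ until the following move. Under $H_1$, each continuation thus adds $(t_2-t_1)+q(t_3-t_1)=0.98$ to the expected difference in duration. Level $-\ell$ is reached before stopping with probability at least $\beta$, so the expected number of continuations is at least $\beta/3$. Hence
\begin{equation}\label{eq:better}
\cN_1(\alpha,\beta)\le\E_1[\tau']\le\E_1[\tau^*]-0.3\,\beta .
\end{equation}

\emph{Step 3: near-optimality under $H_0$ forces the index test.} Let $(N,d)=(N_\ell,d_\ell)$ be as in the statement. It may be assumed that both ASNs are finite. Use \eqref{eq:master} and \eqref{eq:R} with the hypotheses exchanged and $a=1/\gamma_0$, so that $aY_k$ is the quantity in \eqref{eq:sep}. They give
\[
\E_0\Big[(aY_N-1)^+1_{\{d=0\}}+\sum_{k<N}(1-aY_k)^+\Big]\le\E_0[N]-\E_0[\tau^*]+C\alpha\le o(1).
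\]
By \eqref{eq:sep} and $\alpha\to0$, with $P_0$-probability tending to one, $d=\delta^*=0$ and $N$ is the first time that $aY_k\le1$. So the event $F=\{N=\tau^*,\ d=\delta^*=0\}$, which belongs to $\sF_N\cap\sF_{\tau^*}$, satisfies $P_0(F)\to1$.

Put $F'=\{\delta^*=0\}\setminus F$ and $F''=\{d=0\}\setminus F$. Since $\Lambda_{\tau^*}\le\gamma_0/g$ on $F'$,
\[
P_1(F'')\le\beta-P_1(F)=P_1(F')\le(\gamma_0/g)P_0(F')=o(\beta).
\]
Return to $H_1$, with $a=\gamma_1$. The contributions of $F$ to $R(N,d)$ and $R(\tau^*,\delta^*)$ are equal. By \eqref{eq:Rup} and \eqref{eq:Rlow},
\[
R(N,d)-R(\tau^*,\delta^*)\le(w_*+C)P_1(F'')+C\gamma_0P_0(F'')-(w_*-C)P_1(F')\le o(\beta).
\]
Now \eqref{eq:master} gives $\E_1[N]\ge\E_1[\tau^*]-o(\beta)$. Together with \eqref{eq:better}, this proves the theorem.
\end{IEEEproof}

\end{document}
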